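\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sm}{\setminus}\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\fil}{Fill}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}
\numberwithin{equation}{section}

\title[Groups of area-preserving pseudo-rotations]{Uniformly bounded deviations for groups of area-preserving pseudo-rotations}
\author{Claude}
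\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koropecki and Tal classified the area-preserving rational pseudo-rotations of the torus according to their deviations from the rigid rotation. We extend the classification from a single map to an arbitrary group $G$ of pseudo-rotations preserving a measure of full support, with one bound for the whole group. The outcome is decided by the common fixed point set of the irrotational elements of $G$. If this set is inessential, the deviations of all elements of $G$ are uniformly bounded. If it is not fully essential, they are uniformly bounded in a rational direction. No finiteness, commutativity or smoothness is assumed. We deduce an alternative that holds for every group of area-preserving homeomorphisms homotopic to the identity. The main tool is a method for producing nonzero rotation from irrotational maps and their conjugates.
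\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The orbits of a lift of an orientation-preserving circle homeomorphism stay within distance one of the orbits of a translation. For a lift $\hat f\colon\R^2\to\R^2$ of a homeomorphism $f$ of $\T^2=\R^2/\Z^2$ homotopic to the identity, the rotation number is replaced by the \emph{rotation set} $\rho(\hat f)$ of Misiurewicz and Ziemian \cite{MZ}. This is the compact convex set of all limits of sequences $(\hat f^{n_k}(z_k)-z_k)/n_k$ with $n_k\to\infty$. One calls $f$ a \emph{pseudo-rotation} if $\rho(\hat f)$ is a point, and \emph{irrotational} if this point is the origin for a suitable lift. The deviations from the rigid rotation may now be unbounded in every direction, even for smooth area-preserving irrotational maps \cite{KT2}.

Koropecki and Tal \cite[Theorem A]{KT} showed that such examples need a very large set of fixed points. If $f$ is irrotational and preserves a probability measure of full support, then $\fix(f)$ is fully essential (it meets every homotopically nontrivial loop), or all lifted orbits are bounded, or the displacement is uniformly bounded in a rational direction. Following work of Tal \cite{Ta}, Le Calvez and Tal \cite{LT} obtained a uniform bound in all directions when $\fix(f)$ is contained in a disk. Related results were proved on the open annulus by Conejeros and Tal \cite{CT}, and for surface homeomorphisms without non-contractible periodic orbits by Liu and Tal \cite{LiT}.

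All these results bound the iterates of one map. We prove that the classification, including the improvement of \cite{LT}, holds for arbitrary groups.

Let $\mu$ be a Borel probability measure of full support on $\T^2$, and let $G$ be a group of $\mu$-preserving homeomorphisms homotopic to the identity. For a lift $\hat g$ of $g\in G$, set
$$\rho_\mu(\hat g)=\int_{\T^2}(\hat g-\id)\,d\mu,\qquad \Delta_g(z)=\hat g(z)-z-\rho_\mu(\hat g).$$
The \emph{deviation} $\Delta_g$ does not depend on the lift. The vector $\rho_\mu(\hat g)$ belongs to $\rho(\hat g)$, and it induces a homomorphism $G\to\R^2/\Z^2$. We denote the kernel by $G_0$, and the set of points fixed by every element of $G_0$ by $\fix(G_0)$. If $G$ consists of pseudo-rotations, then $G_0$ is exactly the set of its irrotational elements.

\begin{theoremain}\label{th:main}
Let $G$ be a group of homeomorphisms of $\T^2$ homotopic to the identity and preserving a Borel probability measure of full support. Suppose that every element of $G$ is a pseudo-rotation, or merely that every element of $G_0$ is irrotational. Then one of the following holds:
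\begin{itemize}
\item[(i)] $\fix(G_0)$ is fully essential;
\item[(ii)] $\fix(G_0)$ is inessential, and there is $M>0$ such that
$$\|\Delta_g(z)\|\le M\quad\text{for all }g\in G,\ z\in\R^2;$$
\item[(iii)] $\fix(G_0)$ is essential but not fully essential, and there are a nonzero $v\in\Z^2$ and $M>0$ such that
$$|\langle\Delta_g(z);v\rangle|\le M\quad\text{for all }g\in G,\ z\in\R^2.$$
\end{itemize}
\end{theoremain}

Theorems A and B of \cite{KT} correspond to the group generated by one rational pseudo-rotation. We use the known results for one map as an ingredient, and do not give new proofs of them. Theorem \ref{th:main} goes beyond them in two respects. The bound is uniform over $G$, which need not be finitely generated. Also, the exceptional case requires a fully essential set of \emph{common} fixed points, so in (ii) and (iii) nothing is assumed about the fixed point set of any individual element.

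No bound is possible in case (i). This is shown by \cite{KT2}, and also by the irrational pseudo-rotations of \cite{KK}, for which $G_0$ is trivial.

\subsection{Arbitrary area-preserving groups}
The assumption on rotation sets can be removed by adding one case.

\begin{theoremain}\label{th:alt}
Let $G$ be any group of homeomorphisms of $\T^2$ homotopic to the identity and preserving a Borel probability measure of full support. Then one of the following holds:
\begin{itemize}
\item[(i)] $\fix(G_0)$ is fully essential; in particular, the commutator subgroup of $G$ fixes a fully essential set pointwise;
\item[(ii)] the rotation set of some element of $G$ has nonempty interior;
\item[(iii)] there are a nonzero $v\in\Z^2$ and $M>0$ such that $|\langle\Delta_g(z);v\rangle|\le M$ for all $g\in G$ and $z\in\R^2$.
\end{itemize}
\end{theoremain}

A homeomorphism homotopic to the identity acts hyperbolically on the fine curve graph exactly when its rotation set has interior \cite{BHMMW}, and elliptically exactly when it has bounded deviations in a rational direction \cite{GM}. Theorem \ref{th:alt} may therefore be compared with Ivanov's theorem that a subgroup of a mapping class group is finite, is reducible, or contains a pseudo-Anosov element \cite{Iv}.

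\subsection{The analytic case}
Case (ii) of Theorem \ref{th:alt} forces positive topological entropy \cite{LM}, so the next statement applies to all groups of zero entropy maps.

\begin{corollarymain}\label{co:analytic}
Let $G$ be as in Theorem \ref{th:alt}. Suppose that its elements are real analytic and that their rotation sets have empty interior. Then either $G_0$ is trivial, so that $G$ is isomorphic to a subgroup of $\R^2/\Z^2$, or case (iii) of Theorem \ref{th:alt} holds.
\end{corollarymain}

\subsection{The area-preserving hypothesis}
Without the measure, a single irrotational map with one fixed point may have bounded displacement only in an irrational direction \cite[\S1.2]{KT}. For groups, even this fails.

Let $\psi$ be homotopic to the identity and pseudo-Anosov relative to three fixed points with non-collinear rotation vectors \cite{LM}. Let $G$ be generated by the homeomorphisms that are compactly supported in a flow box of the unstable foliation and preserve each plaque. Then $\fix(G)$ is finite. Each element of $G$ is the identity on a neighborhood of the singularities, and every sufficiently long leaf segment enters this neighborhood. So each element has a lift with uniformly bounded orbits.

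On the other hand, $G$ is transitive on each regular leaf. A leaf segment meets the stable leaves of the three fixed points, so the lifts of its images under $\psi^n$ become arbitrarily wide in every direction. Hence the displacement of $G$ is unbounded in every direction.

\subsection{Producing rotation from irrotational maps}
Theorem \ref{th:main} follows from the next result. We write $\osc\phi=\sup\phi-\inf\phi$ and $(a,b)^\perp=(-b,a)$.

\begin{theoremain}\label{th:rot}
Let $\hat f_1,\dots,\hat f_m$ be the irrotational lifts of irrotational homeomorphisms $f_1,\dots,f_m$, each of which preserves some Borel probability measure of full support. Suppose that $f_1,\dots,f_m$ have no common fixed point on a simple closed curve $\gamma$ of homology class $v\ne0$. Then there is $M_0>0$ with the following property. If $\hat h$ is a lift of any homeomorphism homotopic to the identity and
$$\osc\,\langle\hat h-\id;v^\perp\rangle>M_0,$$
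then the group generated by the maps $\hat f_j$ and $\hat h^{-1}\hat f_j\hat h$ contains an element whose rotation set is not contained in $\R v$.
\end{theoremain}

Here $\hat h$ need not preserve any measure of full support, and $M_0$ does not depend on it. In particular, if one element of $G_0$ has an inessential fixed point set, then the constant in Theorem \ref{th:main}(ii) depends only on that element.

To see the idea, suppose that $\gamma$ is vertical and $\hat h$ is a strong horizontal twist. A power $g$ of some $\hat f_j$ carries part of a horizontal arc to a height where $\hat h$ translates $\ell$ units further. After $\hat h$ is applied, another such power $g'$ carries part of the image back to the original height. Then $\hat h^{-1}g'\hat hg$ has moved part of the arc by $\ell$ units. We show that this can be done for an arbitrary $\hat h$, and that finitely many choices of $g$ and $g'$ suffice, so that the process closes up.

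Following families of crossing arcs is standard in the theory of topological horseshoes \cite{KY}. The crossings themselves come from the triple boundary lemma of Koropecki, Le Calvez and Tal \cite{KLT}, who combined it with a finite cover by free disks to bound the invariant disks of one map.

\subsection{Outline of the article}
Section \ref{sec:prelim} collects the results that we quote and some planar lemmas. In Section \ref{sec:disks} we surround an arc by an invariant disk whose crosscuts meet all their iterates. Section \ref{sec:bars} contains the main step. Theorems \ref{th:rot} and \ref{th:main} are proved in Section \ref{sec:main}, and Theorem \ref{th:alt} and Corollary \ref{co:analytic} in Section \ref{sec:alt}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\pi\colon\R^2\to\T^2$ be the projection and $p_1,p_2$ the coordinates of $\R^2$. Let $\HH$ be the group of homeomorphisms of $\R^2$ commuting with the integer translations. Its elements preserve orientation. From now on we omit the hats from elements $f\in\HH$, and write $\check f$ for the induced map of $\T^2$.

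We call $f\in\HH$ \emph{admissible} if $\rho(f)=\{0\}$ and $\check f$ preserves a Borel probability measure of full support. The powers of such an $f$ are admissible, and the periodic points of $\check f$ lift to periodic points of $f$ of the same period.

An \emph{arc} is a homeomorphic image of $[0,1]$. A set is \emph{free} for a map if it is disjoint from its image, and \emph{$\Z^2$-free} if it is disjoint from all its nontrivial integer translates. Elements of $\HH$ preserve the latter property.

A \emph{crosscut} of an open topological disk $\Sigma\subset\R^2$ is a subset of $\Sigma$ obtained by removing the endpoints from an arc whose endpoints lie in $\partial\Sigma$. It separates $\Sigma$ into two open disks. If a closed subset of an open disk separates two points, then so does one of its components \cite[Theorem V.14.3]{Ne}.

\subsection{Essential sets and fillings}
An open subset of $\T^2$ is \emph{inessential} if all its loops are null-homotopic in $\T^2$. A compact set is \emph{inessential} if it has an inessential neighborhood (equivalently, if it lies in a disk), and \emph{essential} otherwise. It is \emph{fully essential} if its complement is inessential. A compact set that is not fully essential misses some homotopically nontrivial simple closed curve. An inessential compact set misses a simple closed curve in every primitive homology class.

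For a connected open set $E\subset\R^2$, let $\fil(E)$ be the union of $E$ and the bounded components of its complement. It is the smallest open disk containing $E$, and its boundary lies in $\partial E$. By \cite[Proposition 2.3]{KT},
\begin{equation}\label{eq:fill}
E\cap(E+w)=\emptyset\quad\Longrightarrow\quad\fil(E)\cap(\fil(E)+w)=\emptyset.
\end{equation}
If $B$ is open and connected and $f(B)\cap B\ne\emptyset$, then
$$O_f(B)=\fil\Big(\bigcup_{k\in\Z}f^k(B)\Big)$$
is an $f$-invariant open disk.

\begin{lemma}\label{lem:comp}
Let $f\in\HH$ be such that $\pi(\fix(f))$ is essential, and let $U_0$ be a component of $\R^2\sm\fix(f)$. Then $f(U_0)=U_0$, and the group $\Lambda=\{w\in\Z^2:U_0+w=U_0\}$ has rank at most one.
\end{lemma}
\begin{proof}
The invariance is the theorem of Brown and Kister \cite{BK}. If $\Lambda$ had rank two, $\pi(U_0)$ would contain two loops with independent homology classes. The complement of their union would be an inessential neighborhood of $\pi(\fix(f))$.
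\end{proof}

\subsection{Results for a single map}

\begin{theorem}[{\cite[Theorem F]{KT}}]\label{th:nw}
An admissible map has no wandering points in $\R^2$.
\end{theorem}

\begin{theorem}[{\cite[Corollary I]{LT}}]\label{th:lt}
Let $f\in\HH$ be such that $\check f$ preserves a Borel probability measure $\mu$ of full support and $\rho_\mu(f)=0$. Suppose that every periodic point of $\check f$ lifts to periodic points of $f$, and that $\fix(\check f)$ is inessential. Then $\|f^k(z)-z\|$ is bounded uniformly in $z\in\R^2$ and $k\in\Z$.
\end{theorem}

\begin{theorem}[\cite{CT}]\label{th:ct}
Let $\phi$ be a homeomorphism of $A=(\R/\Z)\times\R$ isotopic to the identity and preserving a Borel probability measure of full support, and let $\tilde\phi$ be a lift to $\R^2$. Suppose that:
\begin{itemize}
\item the components of $\fix(\phi)$ are compact;
\item $\fix(\tilde\phi)$ is nonempty and projects into an open disk of $A$;
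\item every periodic point of $\phi$ lifts to periodic points of $\tilde\phi$.
\end{itemize}
Then for each compact $K\subset A$, the numbers $|p_1(\tilde\phi^k(z)-z)|$ for which both $z$ and $\tilde\phi^k(z)$ project into $K$ are uniformly bounded.
\end{theorem}

\subsection{Three planar lemmas}
The first one is the triple boundary lemma. It is stated in \cite{KLT} for closed disks in the sphere; a free arc is contained in a free closed disk.

\begin{lemma}[{\cite[Theorem 1]{KLT}}]\label{lem:triple}
Let $g$ be an orientation-preserving homeomorphism of $\R^2$ without wandering points. An arc or a closed disk that meets three pairwise disjoint $g$-invariant open disks is not free for $g$.
\end{lemma}

\begin{lemma}\label{lem:ends}
Let $g$ be as in Lemma \ref{lem:triple}, and let $e$ be a crosscut of a $g$-invariant open disk $\Sigma$. If both endpoints of $e$ are fixed, then $g(e)\cap e\ne\emptyset$.
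\end{lemma}
\begin{proof}
Otherwise $e$ and $g(e)$ cut $\Sigma$ into three regions, one of which, $W$, is adjacent to both. Orient the two crosscuts from the same endpoint. Since $W$ is connected and misses the Jordan curve $\ol e\cup g(e)$, it lies on the left of one crosscut and on the right of the other. Let $L$ be the component of $\Sigma\sm e$ containing $W$. As $g$ preserves orientation, $g(L)$ is the component of $\Sigma\sm g(e)$ that does not contain $W$. Thus $g(L)\subset L\sm W$, and $W$ is wandering.
\end{proof}

The last one is a well-known consequence of Franks' lemma.

\begin{lemma}\label{lem:interval}
Let $T$ be a nontrivial translation, and let $C,P\subset\R^2$ be arcwise connected sets that are free for $T$. Then $\{l\in\Z:C\cap T^l(P)\ne\emptyset\}$ is an interval of integers.
\end{lemma}
\begin{proof}
Otherwise, after translating $P$, the set $C$ meets $T^{-a}(P)$ and $T^b(P)$ for some $a,b>0$ but misses $P$. Replace $C$ and $P$ by compact arcs with the same properties, and then by disjoint free open disks around these arcs. Since $T^a(C)$ meets $P$ and $T^b(P)$ meets $C$, this is a periodic chain of free disks. By \cite[Proposition 1.3]{Fr}, $T$ has a fixed point, which is absurd.
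\end{proof}

\section{Invariant disks around an arc}\label{sec:disks}

An admissible map may have unbounded displacement, so its iterates need not keep a vertical strip near itself. The following disks serve as substitutes for such strips.

\begin{proposition}\label{pro:disk}
Let $f$ be admissible and let $\sigma$ be an arc disjoint from $\fix(f)$. Then there are an $f$-invariant open disk $\Sigma\supset\sigma$ and $M\in\N$ such that:
\begin{itemize}
\item[(1)] $\Sigma\cap(\sigma+w)=\emptyset$ whenever $w\in\Z^2$ and $|p_1(w)|\ge M$;
\item[(2)] if $e$ is a crosscut of $\Sigma$ that meets $\sigma$ and has $\Z^2$-free closure, then $f^k(e)\cap e\ne\emptyset$ for all $k\in\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{th:nw}, Lemmas \ref{lem:triple} and \ref{lem:ends} apply to all powers of $f$.

Suppose first that $\pi(\fix(f))$ is inessential. By Theorem \ref{th:lt} there is $K>0$ with $\|f^k-\id\|\le K$ for all $k$. For $s\in6K\Z$, the invariant disk $O_f(\{|p_1-s|<2K\})$ lies in $\{|p_1-s|<3K\}$, so these disks are pairwise disjoint. An arc on which $\osc p_1>18K$ meets three of them, so it is not free for any power of $f$. Choose $t$ with $\sigma\subset\{|p_1|<t\}$, and set $\Sigma=O_f(\{|p_1|<t+19K\})$. This disk lies in a vertical strip, which gives (1). Every crosscut meeting $\sigma$ contains an arc as above, which gives (2).

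Now suppose that $\pi(\fix(f))$ is essential. Let $U_0$ be the component of $\R^2\sm\fix(f)$ containing $\sigma$, let $\Lambda$ be as in Lemma \ref{lem:comp}, and let $U=\fil(U_0)$. Then $U$ is an invariant open disk with $\partial U\subset\fix(f)$. By \eqref{eq:fill}, it is disjoint from $U+w$ for $w\in\Z^2\sm\Lambda$. If $\Lambda=\{0\}$, then $\Sigma=U$ has the required properties, by Lemma \ref{lem:ends}.

It remains to treat the case $\Lambda=\Z w$ with $w\ne0$. Choose a connected open set $B\supset\sigma$, relatively compact in $U$, that meets $f(B)$ and $B+w$. Put $O_j=O_f(B)+jw\subset U$.

\begin{claim}
There is $n\in\N$ such that $O_i\cap O_j=\emptyset$ whenever $|i-j|\ge n$.
\end{claim}
\begin{proof}
We apply Theorem \ref{th:ct} to the restriction of $\check f$ to the open annulus $A=\pi(U)\simeq U/\Lambda$, with the lift $f|_U$. This restriction preserves orientation and acts trivially on $\pi_1(A)$, so it is isotopic to the identity. It preserves a finite measure of full support, and its periodic points lift to periodic points. Since $f|_U$ has no wandering points, it has a fixed point by Brouwer's theorem.

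The fixed points in $A$ lie outside the domain $A_0=\pi(U_0)$. Each component of $U\sm U_0$ is a non-separating $\Z^2$-free continuum, and it has arbitrarily small neighborhoods that are closed disks with boundary in $U_0$. Thus every point of $A\sm A_0$ is interior to a closed disk of $A$ with boundary in $A_0$. In particular, the components of the fixed point set are compact.

It also follows that, in the sphere obtained by adding the two ends to $A$, each end is a one-point component of the complement of $A_0$. Each end is therefore surrounded by arbitrarily small Jordan curves in $A_0$, and so it is accessible from $A_0$. Join the two ends by an arc through $A_0$. The complement of this arc is an open disk of $A$ containing all the fixed points.

Theorem \ref{th:ct}, with $K=\pi(\ol B)$, now gives $n$ such that $f^k(B)\cap(B+jw)=\emptyset$ for all $k\in\Z$ and $|j|\ge n$. The claim follows from \eqref{eq:fill}.
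\end{proof}

The set
$$E=(\R^2\sm U)\cup\ol{\bigcup_{|j|\ge9n}O_j}$$
is closed, invariant and disjoint from $O_0$. Its components are unbounded, because $O_j$ meets $O_{j+1}$. So the component $\Sigma$ of $\R^2\sm E$ containing $O_0$ is an invariant open disk. All but finitely many integer translates of $\sigma$ lie in $E$, which proves (1).

Suppose that $e$ is as in (2) and is free for $f^k$. By Lemma \ref{lem:ends}, some endpoint $x$ of $e$ is not fixed by $f$. Then $x\in U$, so $x$ lies in the closure of $\bigcup_{|j|\ge9n}O_j$. Let $D$ be a closed disk centered at $x$, so small that $D$ is free for $f$ and $C=\ol e\cup D$ is $\Z^2$-free. The set $C$ meets $O_0$ and some $O_j$ with $|j|\ge9n$.

Consider the invariant disks $P_i=\fil(O_i\cup\dots\cup O_{i+n})$. By the claim and \eqref{eq:fill}, $P_i$ is disjoint from $P_{i+2nl}=P_i+2nlw$ for $l\ne0$. The set $C$ meets $P_i$ for every $i$ in $[-n,0]$ or in $[j-n,j]$. The differences between these two sets of indices fill $[j-n,j+n]$, which contains a number $2nl$ with $|l|\ge4$. Thus $C$ meets $P_i$ and $P_{i+2nl}$ for some $i$.

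By Lemma \ref{lem:interval}, applied to the translation by $2nw$, the set $C$ meets five pairwise disjoint invariant open disks. But by Lemma \ref{lem:triple} each of $D$ and $e$ meets at most two of them, and an open set that meets $\ol e$ also meets $e$. This contradiction proves (2).
\end{proof}

\section{Moving arcs across a strip}\label{sec:bars}

In this section $f_1,\dots,f_m$ are admissible maps, not necessarily distinct, and $\Gamma$ is the group they generate. We assume that $\{0\}\times[0,1]$ is subdivided into segments $\sigma_1,\dots,\sigma_m$ such that $\sigma_j$ is free for $f_j$. The integer translates of the endpoints of these segments are called \emph{marked points}. Let $\Sigma_j$ be the disk given by Proposition \ref{pro:disk} for $f_j$ and $\sigma_j$, and let $M$ be a constant that works for all $j$. Set
$$r=mM+1,\qquad \ell=2r+1,\qquad N=25(\ell m+1),\qquad S=[-r,r]\times\R.$$
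By a vertical translation we always mean an integer one. Up to vertical translation, $S$ contains $\ell m$ marked points.

\subsection{Bars and cells}
A \emph{bar} is a $\Z^2$-free arc in $S$ that joins the two boundary lines of $S$ and meets them only at its endpoints. A bar divides the rest of $S$ into a lower and an upper part, so any family of pairwise disjoint bars is totally ordered.

Let $h\in\HH$ and $c\in\Z$. An \emph{$(h,c)$-bar} is a bar on which $|p_1\circ h-c|\le r$. An \emph{$(h,c)$-cell} is a connected component of
$$\{z\in S:|p_1(h(z))-c|<r+1\}$$
that contains an $(h,c)$-bar.

Vertical translations permute the $(h,c)$-cells, and \emph{there are finitely many $(h,c)$-cells up to vertical translation}. Indeed, the components of the set above are open in $S$, so only finitely many of them meet its compact subset $\{z\in[-r,r]\times[0,1]:|p_1(h(z))-c|\le r\}$.

\begin{definition}\label{def:good}
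An $(h,c)$-cell $Z$ is \emph{good} if there are $g\in\Gamma$ and an $(h^{-1},-c-\ell)$-cell $Z'$ such that, for every $(h,c)$-bar $a\subset Z$, the set
$$hg(a)-(c+\ell,0)$$
contains an $(h^{-1},-c-\ell)$-bar lying in $Z'$. Otherwise $Z$ is \emph{bad}.
\end{definition}

Note that $g$ and $Z'$ must not depend on $a$. Vertical translates of bad cells are bad.

\begin{proposition}\label{pro:bad}
For every $h\in\HH$, there are fewer than $2\ell N$ integers $c$ for which a bad $(h,c)$-cell exists.
\end{proposition}

\subsection{Proof of Proposition \ref{pro:bad}}
\setcounter{claim}{0}
Suppose the contrary. Then $N$ of these integers are congruent modulo $2\ell$. For each such $c$, choose a bad $(h,c)$-cell and an $(h,c)$-bar in it. The function $p_1\circ h$ has disjoint ranges on these cells, so they are pairwise disjoint, and they remain so after any vertical translations.

Let $a_*$ be one of the chosen bars. The points of $S$ that are on or above $a_*$ and strictly below $a_*+(0,1)$ form a fundamental domain for the vertical translations. Translate the other cells so that all $N$ bars lie in this domain, and split the bars into $\ell m+1$ blocks of $25$ consecutive ones. The domain contains $\ell m$ marked points. Hence there is a block $a_1,\dots,a_{25}$, numbered from bottom to top, such that the closed region $R\subset S$ between $a_1$ and $a_{25}$ contains no marked point. Let $Z_i\supset a_i$ be the corresponding bad $(h,c_i)$-cells. We will show that one of them is good.

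There are $2m+1$ multiples $s$ of $M$ in $(-r,r)$. For each of them, the line $\{p_1=s\}$ contains a segment that joins $a_1$ to $a_{25}$ through the interior of $R$. This segment has no marked point, so it lies in $\sigma_j+w$ for some $j$ and some $w\in\Z^2$ with $p_1(w)=s$. Three of these segments have the same index $j$.

Each of the three separates the left side of $R$ from the right side, so one of them, $\tau$, lies between the other two in $R$. We call the other two the \emph{walls}, and denote by $R'$ the closed part of $R$ between them. With $\tau\subset\sigma_j+w$, write
$$f=f_j,\qquad\sigma=\sigma_j+w,\qquad\Sigma=\Sigma_j+w.$$
By Proposition \ref{pro:disk}(1), the walls are disjoint from $\Sigma$. Let $C$ be the component of $\Sigma\cap R'$ containing $\tau$.

\begin{claim}\label{cl:path}
Let $a,a'\subset R$ be disjoint bars, with $a$ below $a'$. Consider a path in $\Sigma$ from a point of $C$ on or below $a$ to a point of $C$ on or above $a'$. Then it has a subpath in $R'$ from $a$ to $a'$.
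\end{claim}
\begin{proof}
Let $\psi\colon S\to[0,1]$ be continuous, equal to $0$ exactly on and below $a$, and equal to $1$ exactly on and above $a'$. Define $\theta\colon\Sigma\to\R/\Z$ to be $\psi$ modulo $1$ on $\Sigma\cap R'$, and $0$ elsewhere. It is continuous because $\Sigma\cap\partial R'\subset a_1\cup a_{25}$. Since $\Sigma$ is simply connected, $\theta$ has a lift $\tilde\theta\colon\Sigma\to\R$, which we choose equal to $\psi$ on $C$.

Along the path, $\tilde\theta$ goes from $0$ to $1$. Take a subpath on which it goes from $0$ to $1$ and stays in $(0,1)$ in between. At the intermediate points $\theta\ne0$, so they lie in $R'$ and satisfy $\psi=\tilde\theta$. By continuity the subpath lies in $R'$ and joins $a$ to $a'$.
\end{proof}

A \emph{core} of a bar $a\subset R$ is a component of $a\cap\Sigma$ that meets $\tau$. Every such bar has a core. Starting from a point of $\tau$, the bar reaches a wall in both directions, so a core is a crosscut of $\Sigma$ contained in $C$. By Proposition \ref{pro:disk}(2),
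\begin{equation}\label{eq:meet}
f^k(e)\cap e\ne\emptyset\quad\text{for every core $e$ and every $k\in\Z$.}
\end{equation}

\begin{claim}\label{cl:core}
Let $a',a,a''\subset R$ be pairwise disjoint bars, in increasing order, and let $e'$ and $e''$ be cores of $a'$ and $a''$. Then some core of $a$ separates $e'$ from $e''$ in $\Sigma$.
\end{claim}
\begin{proof}
By Claim \ref{cl:path}, the set $a\cap\Sigma$ separates $e'$ from $e''$ in $\Sigma$. So one of its components does. This component meets $\tau$, since $e'\cup\tau\cup e''$ is connected.
\end{proof}

Choose cores $e_1$ of $a_1$ and $e_{25}$ of $a_{25}$. For $i=2,\dots,24$ in turn, choose a core $e_i$ of $a_i$ that separates $e_{i-1}$ from $e_{25}$. The sides of these crosscuts not containing $e_{25}$ are nested, so $e_i$ separates $e_{i'}$ from $e_{i''}$ whenever $i'<i<i''$.

\begin{claim}\label{cl:mix}
There are $i\le22$ and $k\in\Z$ such that $f^k(e_i)\cap e_{i+3}\ne\emptyset$.
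\end{claim}
\begin{proof}
Suppose not. For $i\in\{5,13,21\}$, let $B_i$ be the component of $\Sigma\sm(e_{i-1}\cup e_{i+1})$ containing $e_i$. By \eqref{eq:meet}, $B_i$ meets $f(B_i)$.

Every iterate of $e_{i-4}$ is a connected subset of $\Sigma$ that meets $e_{i-4}$ and misses $e_{i-1}$. Hence it misses $B_i$. In the same way, every iterate of $e_{i+4}$ misses $B_i$. So the union of the iterates of $B_i$, which is connected, lies in the component of $\Sigma\sm(e_{i-4}\cup e_{i+4})$ containing $e_i$. That component is an open disk, so it contains $O_f(B_i)$.

The three invariant disks $O_f(B_i)$ are therefore pairwise disjoint. They all meet the free arc $\sigma$, contradicting Lemma \ref{lem:triple}.
\end{proof}

Fix $i$ and $k$ as in Claim \ref{cl:mix}. Let $c=\min\{c_{i+1},c_{i+2}\}$, and let $Z$ be the corresponding cell among $Z_{i+1},Z_{i+2}$. Let $b$ be the one of the bars $a_{i+1},a_{i+2}$ that is not in $Z$. With $c'=c+\ell$, and since $|c_{i+1}-c_{i+2}|\ge2\ell$, we have
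\begin{equation}\label{eq:levels}
p_1\circ h<c'-r\ \text{ on }Z,\qquad p_1\circ h>c'+r\ \text{ on }b.
\end{equation}

\begin{claim}\label{cl:move}
There is $g\in\{f^k,f^{-k}\}$ such that, for every bar $a\subset Z$, the image $g(a)$ contains an arc in $S$ from $Z$ to $b$.
\end{claim}
\begin{proof}
Since $Z$ is connected and misses the bars chosen in the other cells, a bar $a\subset Z$ has the same position relative to them as the bar chosen in $Z$. By Claim \ref{cl:core}, some core $e$ of $a$ separates $e_i$ from $e_{i+3}$. By \eqref{eq:meet} and Claim \ref{cl:mix}, each of $f^k(e_i)$ and $f^{-k}(e_{i+3})$ meets both $e_i$ and $e_{i+3}$. So each of them meets $e$.

If $Z=Z_{i+1}$, take $g=f^k$. Then $g(e)\subset\Sigma$ meets $e_{i+3}$, and it meets $e$ by \eqref{eq:meet}. Claim \ref{cl:path}, for the bars $a$ and $b=a_{i+2}$, gives the required arc. If $Z=Z_{i+2}$, take $g=f^{-k}$. Then $g(e)$ meets $e_i$ and $e$, and we apply Claim \ref{cl:path} to the bars $b=a_{i+1}$ and $a$.
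\end{proof}

Let $Y$ be a component of $\{z\in S:|p_1(h(z))-c'|<r\}$. We say that an arc \emph{crosses} $Y$ if $p_1\circ h$ takes the values $c'-r$ and $c'+r$ at its endpoints and all its other points lie in $Y$.

\begin{claim}\label{cl:same}
There is a component $Y$ such that every arc in $S$ from $Z$ to $b$ has a subarc crossing $Y$.
\end{claim}
\begin{proof}
For each component $Y$, define $\theta_Y\colon S\to\R/\Z$ to be $(p_1\circ h-c'+r)/2r$ modulo $1$ on $Y$, and $0$ elsewhere. This map is continuous, so it lifts to a real function on $S$. By \eqref{eq:levels}, the lift is constant on each of the connected sets $Z$ and $b$. Let $n_Y\in\Z$ be its value on $b$ minus its value on $Z$.

An arc in $S$ from $Z$ to $b$ has finitely many crossing subarcs. The number of those that cross $Y$, counted with signs according to their direction, is $n_Y$. By \eqref{eq:levels} we get $\sum_Yn_Y=1$. Any $Y$ with $n_Y\ne0$ has the required property.
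\end{proof}

The connected set $h(\ol Y)-(c',0)$ lies in $S$, and $|p_1\circ h^{-1}+c'|\le r$ on it, because $\ol Y\subset S$. So it lies in a single component $Z'$ of $\{z\in S:|p_1(h^{-1}(z))+c'|<r+1\}$.

Let $a\subset Z$ be any $(h,c)$-bar. By Claims \ref{cl:move} and \ref{cl:same}, $g(a)$ has a subarc $a'$ crossing $Y$. The arc $h(a')-(c',0)$ is $\Z^2$-free because $a$ is, so it is an $(h^{-1},-c')$-bar in $Z'$. Thus $Z$ is good. This contradiction proves Proposition \ref{pro:bad}.\qed

\section{Proof of Theorems \ref{th:rot} and \ref{th:main}}\label{sec:main}

Let $\gamma$ be a simple closed curve of class $v\ne0$. Some homeomorphism of $\T^2$ takes $\gamma$ to $\pi(\{0\}\times\R)$. A lift $\Phi$ of it is at bounded distance from a matrix $L\in\mathrm{GL}(2,\Z)$ with $p_1\circ L=\pm\langle\,\cdot\,;v^\perp\rangle$. Conjugation by $\Phi$ preserves $\HH$ and admissibility, and it transforms rotation sets by $L$. Moreover, $\osc\,\langle h-\id;v^\perp\rangle$ and $\osc p_1(\Phi h\Phi^{-1}-\id)$ differ by at most a constant independent of $h\in\HH$. We may therefore work in coordinates in which $\gamma=\pi(\{0\}\times\R)$.

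For $h\in\HH$, the image of the line $h^{-1}(\{0\}\times\R)$ under $p_1$ is a compact interval $[\alpha_h,\beta_h]$. We have
\begin{equation}\label{eq:width}
\osc p_1(h-\id)\le\beta_h-\alpha_h+2.
\end{equation}
Indeed, every point has an integer translate $z$ with $0\le p_1(h(z))\le1$. Such a $z$ lies between that line and its translate by $(1,0)$, so $\alpha_h\le p_1(z)\le\beta_h+1$.

\begin{proof}[Proof of Theorem \ref{th:rot}]
Assume that $\gamma=\pi(\{0\}\times\R)$. Each point of $\{0\}\times[0,1]$ has a neighborhood that is free for one of the given lifts. After subdividing this segment, and listing the lifts with repetitions, we are in the setting of Section \ref{sec:bars}. Let $M_0=4\ell N+2r+4$, and suppose that $h\in\HH$ satisfies $\osc p_1(h-\id)>M_0$.

By \eqref{eq:width}, there are more than $4\ell N$ integers $c$ such that $[\alpha_h+c,\beta_h+c]\supset[-r,r]$. For each of them an $(h,c)$-bar exists. To see this, note that the line $h^{-1}(\{c\}\times\R)$ projects to a simple closed curve. It contains an arc, shorter than a period, from a minimum of $p_1$ to a maximum. This arc is $\Z^2$-free and contains an $(h,c)$-bar.

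By Proposition \ref{pro:bad}, applied to $h$ and to $h^{-1}$, we can choose such a $c$ so that all $(h,c)$-cells and all $(h^{-1},-c-\ell)$-cells are good.

Let $Z_1,\dots,Z_q$ represent the $(h,c)$-cells up to vertical translation; here $q\ge1$. Definition \ref{def:good} for $Z_i$ gives $g\in\Gamma$ and an $(h^{-1},-c-\ell)$-cell $Z'$. The same definition for $Z'$ gives $g'\in\Gamma$ and an $(h,c)$-cell $Z''$. For every $(h,c)$-bar $a\subset Z_i$, the set
$$h^{-1}g'\big(hg(a)-(c+\ell,0)\big)+(c,0)=h^{-1}g'hg(a)-(\ell,0)$$
then contains an $(h,c)$-bar in $Z''$. Set $F_i=h^{-1}g'hg$. We have found an index $s(i)$ and $w_i\in\Z^2$ with $p_1(w_i)=\ell$ such that $F_i(a)-w_i$ contains an $(h,c)$-bar in $Z_{s(i)}$, for every $(h,c)$-bar $a\subset Z_i$.

The map $s$ has a periodic point $i$, say of period $n\ge1$. Composing along its cycle, we obtain $F$ in the group generated by $\Gamma$ and $h^{-1}\Gamma h$, and $w\in\Z^2$ with $p_1(w)=n\ell$, such that $F(a)-w$ contains an $(h,c)$-bar in $Z_i$ whenever $a$ is one. By induction, for each $k\ge1$ there is $z_k\in S$ with $F^k(z_k)\in S+kw$. Hence $\rho(F)$ contains a vector with first coordinate $n\ell\ne0$.
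\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\hat G\subset\HH$ be the group of all lifts of elements of $G$. The kernel $\hat G_0$ of $\rho_\mu\colon\hat G\to\R^2$ is a normal subgroup that projects onto $G_0$. By hypothesis all its elements are admissible.

Let $\gamma$ be a simple closed curve of class $v\ne0$ disjoint from $\fix(G_0)$. By compactness, there are $f_1,\dots,f_m\in\hat G_0$ whose projections have no common fixed point on $\gamma$. Let $M_0$ be given by Theorem \ref{th:rot}. For any $h\in\hat G$, the maps $f_j$ and $h^{-1}f_jh$ generate a subgroup of $\hat G_0$, in which every rotation set is $\{0\}$. Therefore $\osc\,\langle h-\id;v^\perp\rangle\le M_0$. Since each $\Delta_g$ has zero mean,
$$|\langle\Delta_g(z);v^\perp\rangle|\le M_0\quad\text{for all }g\in G,\ z\in\R^2.$$

If $\fix(G_0)$ is not fully essential, such a curve exists, which gives the bound in (iii). If $\fix(G_0)$ is inessential, such curves exist in the classes $(1,0)$ and $(0,1)$, which gives the bound in (ii).
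\end{proof}

\section{Proof of Theorem \ref{th:alt} and Corollary \ref{co:analytic}}\label{sec:alt}

\begin{lemma}\label{lem:shear}
Let $f,g\in\HH$ and $H\in\N$. Suppose that $|p_2(f^n-\id)|\le H$ for all $n\ge1$, and that $\osc p_1(f^n-\id)\to\infty$. If $\osc p_2(g-\id)\ge6H+7$, then $\rho(gf^n)$ has nonempty interior for all large $n$.
\end{lemma}
\begin{proof}
Let $Q=[0,1]^2$. For any $F\in\HH$ and $i\in\{1,2\}$, the set $F^{-1}(Q)$ contains points where $p_i(F-\id)$ is maximal and minimal. So it contains an arc on which $\osc p_i\ge\osc p_i(F-\id)-1$.

Choose an arc $b\subset g^{-1}(Q)$ on which $\osc p_2\ge6H+6$. Choose integers $t,t'>0$ with $b\subset[-t,t]\times\R$ and $g([-t,t]\times\R)\subset[-t',t']\times\R$, and let
$$V=[-t',t']\times[-H,H+1],\qquad W=[-t,t]\times[-2H,2H+1].$$
A \emph{vertical crossing} of a rectangle is an arc in it from its bottom to its top. Horizontal crossings are defined similarly. Every vertical crossing meets every horizontal one.

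The set $f^{-n}(Q)\subset\R\times[-H,H+1]$ contains an arc $b_n$ whose width tends to infinity. For large $n$ there is thus $j_0\in\Z$ such that $b_n+(j,0)$ contains a horizontal crossing of $V$ whenever $|j-j_0|\le t+1$. If $a$ is a vertical crossing of $V$, then $f^n(a)$ meets $Q+(j,0)$ for all these $j$, and it lies in $\R\times[-2H,2H+1]$. Hence $f^n(a)$ contains horizontal crossings of $W+(j_0,0)$ and $W+(j_0+1,0)$.

Similarly, since $W$ has height $4H+1$, there is $i_0\in\Z$ such that $b+(0,i)$ contains a vertical crossing of $W$ for $i_0-H-1\le i\le i_0+H+2$. If $a'$ is a horizontal crossing of $W$, then $g(a')$ meets $Q+(0,i)$ for all these $i$. Hence it contains vertical crossings of $V+(0,i_0)$ and $V+(0,i_0+1)$.

So the image under $gf^n$ of any vertical crossing of $V$ contains a vertical crossing of $V+w$, for each $w\in(j_0,i_0)+\{0,1\}^2$. By iteration, these four vectors belong to the convex set $\rho(gf^n)$.
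\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alt}]
Suppose that (ii) fails. By Theorem \ref{th:main}, we may assume that some element of $G_0$ is not irrotational. Let $f$ be its lift with $\rho_\mu(f)=0$. Then $\rho(f)$ is a nondegenerate segment containing $0$.

We claim that its direction is rational. Otherwise $0$ is its only rational point, so the periodic points of $\check f$ lift to periodic points of $f$ of the same period. By Theorem \ref{th:lt}, the set $\fix(\check f)=\pi(\fix(f))$ is essential. A nonzero endpoint $\xi$ of $\rho(f)$ is the rotation vector of an ergodic measure \cite{MZ}. So there are $z\in\R^2\sm\fix(f)$, $n_k\to\infty$ and $w_k\in\Z^2$ with $f^{n_k}(z)-w_k\to z$ and $w_k/n_k\to\xi$. Apply Lemma \ref{lem:comp} to the component $U_0$ containing $z$. For large $k$ we have $w_k\in\Lambda$, so $\xi$ has rational direction, a contradiction.

After a linear change of coordinates, $\rho(f)\subset\R\times\{0\}$. D\'avalos \cite[Theorem B]{Da} proved that, when the rotation set is a nondegenerate segment of this line, $|p_2(f^n-\id)|$ is bounded by some $H\in\N$ independent of $n\ge1$. Also $\osc p_1(f^n-\id)\to\infty$, because two invariant measures have different rotation vectors. Since (ii) fails, Lemma \ref{lem:shear} gives $\osc p_2(g-\id)<6H+7$ for every lift $g$ of an element of $G$. This implies (iii).
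\end{proof}

\begin{proof}[Proof of Corollary \ref{co:analytic}]
Suppose that $G_0$ is nontrivial. By Theorem \ref{th:alt} we may assume that $\fix(G_0)$ is fully essential. It is the common zero set of a family of analytic functions on $\T^2$, and it is not all of $\T^2$. Hence it is a proper analytic subset, and so a finite graph. It contains only finitely many simple closed curves, and one of them, $\gamma$, is homotopically nontrivial.

Since $G_0$ is normal, $G$ preserves this graph, so $\gamma$ has a finite $G$-orbit. In coordinates in which $\gamma=\pi(\{0\}\times\R)$, the number $\beta_h-\alpha_h$ therefore takes finitely many values as $h$ ranges over the lifts of elements of $G$. The conclusion follows from \eqref{eq:width}.
\end{proof}

\end{document}
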